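\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lin}{lin}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
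\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Singular foliations without Lie $\infty$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth singular foliation need not be induced by a Lie
$\infty$-algebroid of finite rank in each degree, even locally. This settles the smooth case of a
question of Laurent-Gengoux, Lavau and Strobl. Polynomial foliations are always
locally induced by Lie $k$-algebroids. We also prove that every value of $k$ is needed,
and that the known bound on $k$ in terms of the dimension is optimal up to an additive
constant. These last results rest on a lifting theorem reminiscent of the infinitesimal
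description of multiplicative vector fields on Lie 2-groups: the semisimple part of an
inner derivation of a higher crossed module is generated by a cocycle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A singular foliation is a locally finitely generated module of vector fields that is
closed under the Lie bracket \cite{AS}. The image of the anchor of a Lie algebroid is an
example, and Androulidakis and Zambon asked whether, locally, there are any others
\cite{AZ}. See \cite[\S3.1]{LLR} for a discussion and \cite{DHKQ} for a recent positive
result.

Lie $\infty$-algebroids leave much more room, since their Jacobi identity holds only up to
homotopy. In this paper they always have finite rank in each degree. Laurent-Gengoux, Lavau
and Strobl put forward, as the more important question, whether every singular foliation
is induced by a Lie $\infty$-algebroid \cite{LLS}. They proved that this is so when the
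foliation has a resolution by vector bundles. In particular, a real analytic or
holomorphic foliation in dimension $d$ is locally induced by a Lie $(d+1)$-algebroid
\cite[Theorem~2.7]{LLS}. Laurent-Gengoux and Louis removed the hypothesis at the price of
modules of infinite rank \cite{LL1}. They also raised the corresponding problem for
finite-dimensional Lie $\infty$-groupoids \cite[Question~0.2]{LL2}.

The published negative results do not decide the local smooth case. The foliation without
a resolution in \cite{LLS} is generated by one vector field, so it comes from a Lie
algebroid. The example of \cite{AZ} is global: it has no finite set of generators. The
closest local obstruction, a cohomology class of degree three constructed in \cite{LLS},
excludes only Lie algebroids of minimal rank. We prove the following.

\begin{main}\label{A}
There is a singular foliation on $\RR^8$, generated by ten smooth vector fields, that is
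not induced by a Lie $\infty$-algebroid on any neighborhood of the origin.
\end{main}

For analytic foliations, the question becomes how many degrees are needed. The
\emph{height} of a foliation at a point is the least $k$ such that a Lie $k$-algebroid
induces it near that point. The question of Androulidakis and Zambon concerns height one.
Our subject is what happens for arbitrary $k$. Call a foliation \emph{quadratic} if it is
generated by vector fields whose coefficients are polynomials of degree at most two.

\begin{main}\label{B}
Let $k\geq1$.
\begin{enumerate}
\item There is a quadratic singular foliation on $\RR^{2k+6}$ whose height at the origin
is exactly $k+1$.
\item There is a quadratic singular foliation on $\RR^{k+5}$ whose height at the origin
is greater than $k$.
\end{enumerate}
The same holds in the real analytic category and, over $\CC$, in the holomorphic one.
\end{main}

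Thus the largest height of an analytic foliation in dimension $d\geq6$ lies between $d-4$
and $d+1$.

Our method has a parallel in the work of Chen, Sti\'enon and Xu on Poisson 2-groups \cite{CSX}.
They replace a Lie 2-group by a crossed module and encode multiplicative polyvector fields
by cocycle data on it. They single out the fields generated by one cocycle, and they reach
global statements by lifting cocycles to the group. We work with
the inner symmetries of a Lie $k$-algebroid. These form a differential graded
(dg) Lie algebra, which is a crossed module when $k=1$. We prove
the following lifting theorem.

\begin{main}\label{C}
Let $(\fD,\dd)$ be a finite-dimensional complex dg Lie algebra in nonpositive degrees and
let $b\in\fD^{-1}$. The semisimple part of the derivation $\ad_{\dd b}$ is a coboundary in
the Chevalley--Eilenberg complex of $\fD$, relative to any subalgebra of $\fD^0$ that
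annihilates $b$.
\end{main}

To prove Theorem~\ref{B}, we restrict the primitive given by Theorem~\ref{C} to the
stabilizer of a point. We then lift its components to cohomology classes on the orbit,
where they vanish for reasons of depth. Theorem~\ref{A} needs only the two-term truncation
of a Lie $\infty$-algebroid. We twist two commuting vector fields by a $1$-cocycle, and show
that lifting this cocycle to a Lie $\infty$-algebroid can require arbitrarily high rank.

Several other ingredients are borrowed. The formal Levi decomposition follows
\cite{Ce,Zu,LR}. The class used for Theorem~\ref{A} is a quotient of the class of
\cite{LLS}, and the problem of killing such classes by finite-dimensional extensions goes
back to Hochschild \cite{Ho}. The existence of ideals with few generators and many
syzygies is classical \cite{Br}. Patching a sequence of examples with bump functions is a
device of \cite{AZ}.

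\section{Lie $\infty$-algebroids}

This section fixes our conventions. We refer to \cite{LLS} for details.

\subsection{Inner symmetries}

\begin{definition}
A \emph{Lie $\infty$-algebroid} over $M$ is a sequence of vector bundles $E_{-1},E_{-2},\dots$
of finite rank, together with a derivation $Q$ of degree $1$ and square zero of the graded
algebra $\cC=\Gamma(\Sym E^*)$. Here $E_{-i}^*$ has degree $i$. It is a \emph{Lie
$k$-algebroid} if $E_{-i}=0$ for $i>k$. Its anchor $\rho:E_{-1}\to TM$ is defined by
$\rho(e)f=\ip{Qf}{e}$, and it \emph{induces} the foliation $\rho(\Gamma(E_{-1}))$.
\end{definition}

Let $\fX^j$ be the space of derivations of $\cC$ of degree $j$. Then $\fX=\bigoplus\fX^j$
is a dg Lie algebra with differential $\dd=[Q,\cdot\,]$. For a Lie $k$-algebroid it
vanishes in degrees below $-k$. The \emph{symbol} $\sigma(X)$ of $X\in\fX^0$ is its
restriction to the functions on $M$. We have
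\begin{equation}\label{symbol}
\sigma(\dd b)f=b(Qf),\qquad b\in\fX^{-1}.
\end{equation}
Hence $\sigma\circ\dd$ is linear over functions on $\fX^{-1}$, and its image is the induced
foliation.

The same definitions make sense over a ring of formal power series, with continuous
derivations. If a smooth, analytic or holomorphic Lie $k$-algebroid induces $\cF$ near a
point, then its Taylor series is a formal Lie $k$-algebroid. It induces the module
generated by the Taylor series of the elements of $\cF$. All our obstructions are formal.

\subsection{The two-term truncation}\label{trunc}

Let $R$ be a ring of smooth functions or of formal power series. Consider an $R$-module
$A$ with an $R$-linear map $\rho$ to vector fields and a skew-symmetric bracket such that
\[
[a,fb]=f[a,b]+(\rho(a)f)\,b,\qquad \rho[a,b]=[\rho(a),\rho(b)].
\]
We call this an \emph{almost Lie structure}. Its Jacobiator
\[
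\Jac(a,b,c)=[a,[b,c]]+[b,[c,a]]+[c,[a,b]]
\]
is $R$-trilinear and takes values in $\ker\rho$. If $\Jac=0$, then $A$ is a
\emph{Lie--Rinehart algebra}. We say that it has \emph{type $(r,r')$} if, as a module, it is
the cokernel of a map $R^{r'}\to R^r$.

In a Lie $\infty$-algebroid, $Q$ determines an almost Lie structure on $\Gamma(E_{-1})$ and
a bundle map $\ell:E_{-2}\to E_{-1}$. The equation $Q^2=0$ implies that the image of $\ell$
is an ideal that lies in $\ker\rho$ and contains the values of $\Jac$. Therefore we have

\begin{lemma}\label{coker}
Locally, the foliation induced by a Lie $\infty$-algebroid is the anchor image of a
Lie--Rinehart algebra of type $(\rk E_{-1},\rk E_{-2})$, namely $\operatorname{coker}\ell$.
\end{lemma}

The functions that are flat at a point form an ideal stable under all vector fields. By
Borel's theorem, dividing by this ideal turns a smooth Lie--Rinehart algebra into a formal
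one of the same type.

\section{Lifting theorem}

\subsection{Derivations generated by cocycles}

Let $\phi:\theta\to\fg$ be a crossed module of Lie algebras. According to
\cite[\S3.2]{CSX}, a $1$-cocycle $\lambda:\fg\to\theta$ generates a multiplicative vector
field on the simply connected Lie 2-group, with infinitesimal data
$(\lambda\circ\phi,\phi\circ\lambda)$. We extend this notion to longer complexes.

Let $(\fD,\dd)$ be a finite-dimensional complex dg Lie algebra in degrees $-k,\dots,0$. Its
Chevalley--Eilenberg complex is $\bigoplus_j\Hom(\Lambda^j\fD,\fD)$, where $\Lambda^j$ is the
graded exterior power. A cochain of arity $j$ and internal degree $i$ has total degree
$i+j$. The differential is $\delta+\dd$, where the Chevalley--Eilenberg differential
$\delta$ raises the arity by one and anticommutes with $\dd$. Since $i\geq-k$, the arity is
bounded in each total degree.

A derivation of degree zero that commutes with $\dd$ is a cocycle of arity one. For a
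subalgebra $\fl\subset\fD^0$, a cochain is \emph{$\fl$-basic} if it is $\fl$-equivariant
and vanishes when one argument lies in $\fl$. Such cochains form a subcomplex. Here is the
precise form of Theorem~\ref{C}.

\begin{theorem}\label{lift}
Let $b\in\fD^{-1}$, let $x=\dd b$, and let $D$ be the semisimple part of $\ad_x$. Let
$\fl\subset\fD^0$ be a subalgebra with $[\fl,b]=0$. Then
\[
D=(\delta+\dd)(c_1+\dots+c_k),
\]
where $c_j$ is an $\fl$-basic cochain of arity $j$ and internal degree $-j$.
\end{theorem}

For $k=1$ this says, up to sign, that $D$ is the pair $(\lambda\circ\phi,\phi\circ\lambda)$
for the $1$-cocycle $\lambda=c_1$ and $\phi=\dd$.

\begin{proof}
The operator $D$ is a derivation, and it is a polynomial in $\ad_x$ without constant term.
Since $[\fl,x]=0$, it commutes with $\fl$ and annihilates $\fl$. It also commutes with
$\dd$. Write $\fD=\fD_0\oplus\fD_\times$, where $\fD_0=\ker D$ and
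$\fD_\times=\operatorname{im}D$. Then $\fD_0$ is a dg Lie subalgebra containing $\fl$, and
$\fD_\times$ is a subcomplex on which $\ad_x$ is invertible. We have
$\ad_x=\dd\ad_b+\ad_b\dd$. Hence
\[
\ad_x^{-1}\circ\pr_{\fD_\times}\circ\ad_b
\]
is an $\fl$-equivariant contracting homotopy of $\fD_\times$.

Let $I$ be the space of $\fl$-basic cochains whose restriction to $\fD_0$ is zero. It is a
subcomplex, it contains $D$, and it has no component of arity zero. Its component of arity
$j$ is
\[
\bigoplus_{i\geq1}\Hom_{\fl}\bigl(\Lambda^i\fD_\times\otimes\Lambda^{j-i}(\fD_0/\fl),\fD\bigr).
\]
For $i\geq1$, the complex $\Lambda^i\fD_\times$ is equivariantly contractible, being a direct
summand of $\fD_\times^{\otimes i}$. So each component of $I$ is acyclic for $\dd$.

The component of lowest arity of a cocycle in $I$ is $\dd$-closed. It can therefore be
removed by subtracting a coboundary in $I$. This process terminates because the arity is
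bounded. Thus $I$ is acyclic, and $D$ is the coboundary of an element of $I$ of total
degree zero.
\end{proof}

\subsection{From cocycles to classes on an orbit}

Let $G$ be a simply connected semisimple complex algebraic group. Let $H=L\ltimes N$ be a
closed subgroup, with $L$ connected reductive and $N$ unipotent. We write $\fg,\fh,\fl$ for
the Lie algebras of $G,H,L$. We call $H$ \emph{$k$-acyclic} if $H^j(G/H,\cO)=0$ for
$1\leq j\leq k$, where $\cO$ is the sheaf of regular functions.

\begin{lemma}\label{vanish}
If $H$ is $k$-acyclic and $W$ is a finite-dimensional $\fg$-module, then
$H^j(\fh,\fl;W)=0$ for $1\leq j\leq k$.
\end{lemma}

\begin{proof}
This is a standard argument. The variety $G/L$ is affine because $L$ is reductive. After the
faithfully flat base change $G\to G/H$, the map $G/L\to G/H$ becomes a product with the
affine space $N$. Hence the direct image of its relative de Rham complex is an acyclic
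resolution of $\cO_{G/H}$. The global sections of this resolution form the relative
Chevalley--Eilenberg complex $C^\bullet(\fh,\fl;\CC[G])$, where $\fh$ acts by right
translations.

Tensor with $W$ and take invariants for the left action of $G$. This is an exact functor,
and $(\CC[G]\otimes W)^G\cong W$ as an $\fh$-module. We obtain
\[
H^j(\fh,\fl;W)\cong\bigl(H^j(G/H,\cO)\otimes W\bigr)^G .\qedhere
\]
\end{proof}

\begin{proposition}\label{descent}
Assume that $H$ is $k$-acyclic. Let $\fD$, $b$ and $D$ be as in Theorem~\ref{lift}, and let
$\iota:\fh\to\fD^0$ be a homomorphism with $[\iota(\fl),b]=0$. Let $T$ be a complex of
$\fh$-modules in degrees $-k,\dots,0$, whose terms are restrictions of finite-dimensional
$\fg$-modules. Let $\pi:\fD\to T$ be an $\fh$-equivariant chain map. Then there exists
$w\in\dd T^{-1}$ such that
\[
\pi D\iota(\xi)=\xi\cdot w,\qquad \xi\in\fh .
\]
\end{proposition}

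\begin{proof}
Apply Theorem~\ref{lift} to $\iota(\fl)$, pull back by $\iota$ and compose with $\pi$. In the
double complex $C^\bullet(\fh,\fl;T^\bullet)$ we obtain
\[
\pi D\iota=(\delta+\dd)c,\qquad c=c_1+\dots+c_k,\qquad c_j\in C^j(\fh,\fl;T^{-j}).
\]
The left side has arity one. So if $c_j$ is the component of highest arity and $j\geq1$,
then $\delta c_j=0$. By Lemma~\ref{vanish}, $c_j=\delta\beta$ for some
$\beta\in C^{j-1}(\fh,\fl;T^{-j})$. Replacing $c$ by $c-(\delta+\dd)\beta$ lowers the highest
arity. After the step $j=1$, only a component of arity zero remains, and it lies in
$\dd T^{-1}$.
\end{proof}

\section{Polynomial foliations}

In this section $V=\CC^m$ carries a nondegenerate symmetric bilinear form, and
$q(z)=\frac12\ip zz$. The coordinates on $V\times\CC^2$ are $(z,t,u)$. For $a\in V$, we
write $\partial_a$ for the constant vector field and set
\begin{equation}\label{ea}
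e_a=t\,\partial_a+\ip az\,u\,(\partial_t+\partial_u).
\end{equation}
A direct computation gives
\begin{equation}\label{eaeb}
[e_a,e_{a'}]=u\bigl(\ip az\partial_{a'}-\ip{a'}z\partial_a\bigr),\qquad e_a(q)=t\ip az .
\end{equation}

\subsection{The obstruction}

Let $G$ be a simply connected semisimple group acting on $V$ by isometries, with finite
kernel. We identify $\fg$ with the corresponding Lie algebra of linear vector fields on
$V\times\CC^2$. Let $p,a\in V$ satisfy the following conditions.
\begin{description}
\item[H1] $\ip ap=1$, and $p$ is an eigenvector of a semisimple element $h\in\fg$, with
nonzero eigenvalue.
\item[H2] The stabilizer of $p$ is a $k$-acyclic subgroup $H=L\ltimes N$, and $L$ fixes $a$.
\item[H3] Every vector of $V$ fixed by $\fh$ is orthogonal to $p$.
\end{description}
Let $R=\CC[[z,t,u]]$, with maximal ideal $\fm$.

\begin{theorem}\label{obstruction}
Let $\cF$ be a module of formal vector fields vanishing at the origin. Assume that $\cF$
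contains $\fg$ and $e_a$, and that $X(q)\in tR$ for all $X\in\cF$. Then no formal Lie
$k$-algebroid induces $\cF$.
\end{theorem}

The proof is completed in Section~\ref{proofobs}. Until then, we suppose that a formal Lie
$k$-algebroid $(\cC,Q)$ induces $\cF$. In particular $Qq\in t\,\cC$.

\subsection{Linearization and change of base point}

A vector in a $\fg$-module is called \emph{finite} if it generates a finite-dimensional
submodule.

\begin{lemma}\label{linearize}
There is a homomorphism $\iota:\fg\to\dd\fX^{-1}$ with $\sigma\iota(\xi)=\xi$ that has the
following properties.
\begin{enumerate}
\item As an algebra with an action of $\fg$, we have $\cC\cong R\otimes\Sym U$, where
$U=U^1\oplus\dots\oplus U^k$ is a finite-dimensional graded $\fg$-module.
\item For each $\xi\in\fg$, there is a finite vector $b_\xi\in\fX^{-1}$ with
$\dd b_\xi=\iota(\xi)$.
\item There is a finite vector $b\in\fX^{-1}$ with $\sigma(\dd b)=e_a$ and
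$[\iota(\fl),b]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\fX^j$ is a free $R$-module of finite rank, hence a linearly compact vector space. So
the image $\dd\fX^{-1}$ is closed. Consider the closed Lie subalgebra
$B=\dd\fX^{-1}\cap\sigma^{-1}(\fg)$, which maps onto $\fg$. Its elements preserve $\fm$. Thus
the subspaces $B_i=B\cap\fm^i\fX^0$ are ideals of finite codimension, and they lie in
$\ker\sigma$ for $i\geq2$.

By Levi's theorem, $B/B_2\to\fg$ has a section that is a homomorphism. Given such a section
in $B/B_i$, apply Levi's theorem to the preimage of its image in $B/B_{i+1}$. This lifts the
section. The limit of these sections is $\iota$.

Now $\cC^i$, $\fX^j$ and the space of formal vector fields are inverse limits of
finite-dimensional $\fg$-modules. The isotypic projections of the finite-dimensional
quotients pass to the limit, commute with continuous equivariant maps, and take values in
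finite vectors. Consequently, a finite vector in the image of such a map is the image of a
finite vector.

Applying this to $\dd$ gives (2). Applying it to $\sigma\circ\dd$, and projecting onto the
$L$-invariants, gives (3), because $L$ fixes $e_a$. For (1), let $U^i$ be the quotient of
$\cC^i$ by $\fm\cC^i$ and by the products of elements of positive degree. The same remark
and Weyl's theorem provide equivariant sections $U^i\to\cC^i$. By Nakayama's lemma, their
images generate $\cC$ freely over $R$.
\end{proof}

Let $W$ be the graded $\fg$-module spanned by the partial derivatives with respect to
$z,t,u$ and a basis of $U$. Then $\fX=\cC\otimes W$, with the diagonal action of $\fg$, and
$W^0=V\oplus\CC^2$. Let $R_p=\CC[[z-p,t,u]]$.

\begin{lemma}\label{move}
The coefficients of $Q$, $b$, $b_\xi$, $\iota(\xi)$ and $t^{-1}Qq$ lie in a common subring
of $R$ and $R_p$ that contains the polynomials and is stable under partial derivatives.
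\end{lemma}

\begin{proof}
By \textbf{H1}, there are linear coordinates $\zeta_1,\dots,\zeta_m$ on $V$ that diagonalize
$h$, such that $p=(1,0,\dots,0)$ and $\zeta_1$ has nonzero weight. Choose an eigenbasis of
$h$ in $U$. All the elements in the statement are finite vectors, since $Q$, $q$ and $t$ are
invariant. So each of their coefficients involves monomials of only finitely many weights.
A given monomial in $\zeta_2,\dots,\zeta_m,t,u$ is then multiplied by only finitely many
powers of $\zeta_1$. The required ring is $\CC[\zeta_1][[\zeta_2,\dots,\zeta_m,t,u]]$.
\end{proof}

We may therefore expand these elements at $(p,0,0)$, and all identities among them remain
valid. \emph{From now on, $\cC$ denotes $R_p\otimes\Sym U$, $\fX=\cC\otimes W$ is its algebra
of derivations, and $\fm$ is the maximal ideal of $R_p$.}

\subsection{Reduction to finite dimension}\label{proofobs}

Define $\fY\subset\fX$ by $\fY^j=\fX^j$ for $j\leq-2$, $\fY^j=0$ for $j>0$, and
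\[
\fY^{-1}=\{b'\in\fX^{-1}:\ \sigma(\dd b')\text{ vanishes at }(p,0,0)\},\qquad
\fY^0=\dd\fY^{-1}.
\]
This is a dg Lie subalgebra. It contains $b$, because $e_a$ vanishes where $t=u=0$. It
contains $\iota(\fh)$ by Lemma~\ref{linearize}(2).

The elements of $\fY^0$ preserve $\fm$, and those of negative degree annihilate $R_p$. Hence
$\fm^2\fX^{<0}$, which lies in $\fY$ by Eq.~\eqref{symbol}, is a graded ideal of $\fY$. It
follows that
\[
\fD=\fY\big/\bigl(\fm^2\fX^{<0}+\dd(\fm^2\fX^{<0})\bigr)
\]
is a dg Lie algebra in degrees $-k,\dots,0$. It is finite-dimensional, since
$\fD^0=\dd\fD^{-1}$. By Eq.~\eqref{symbol}, taking the linear part of the symbol defines a
homomorphism $\lin$ from $\fD^0$ to the Lie algebra of linear vector fields in the
coordinates $(z-p,t,u)$.

Next, let $\mathfrak b$ be the ideal $(z-p,\,t,\,u^2)$ of $R_p$, and put
\[
T=\fX\big/(\mathfrak b+\cC^{>0})\fX\;\cong\;W\otimes\CC[u]/(u^2).
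\]
Since $Q(\cC)\subset\cC^{>0}$, the differential $\dd$ descends to $T$. Since
$\fm^2\subset\mathfrak b$, the projection induces a chain map $\pi:\fD\to T$. The algebra
$\fh$ preserves $\mathfrak b$ and acts trivially on $R_p/\mathfrak b$. So $\pi$ is
$\fh$-equivariant, and $T^j\cong W^j\oplus W^j$ is the restriction of a $\fg$-module. In
degree zero, $\pi$ is $\lin$ followed by reduction modulo $\mathfrak b$.

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Let $D$ be the semisimple part of $\ad_{\dd b}$ on $\fD$. Since $\ip ap=1$, we have
\[
\lin(\dd b)=t\,\partial_a+u\,(\partial_t+\partial_u).
\]
As an operator on linear functions, this vector field has its cube equal to its square. Its
semisimple part is therefore its square, which is the linear vector field
\[
S=u\,(\partial_a+\partial_t+\partial_u).
\]
A linear map that intertwines two operators intertwines their semisimple parts. Hence
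$\lin\circ D=\ad_S\circ\lin$. Regarding $S$ as an element of $T^0$, we obtain
\[
\pi D\iota(\xi)=-\xi\cdot S,\qquad\xi\in\fh .
\]
By Proposition~\ref{descent}, there exists $w\in\dd T^{-1}$ such that $S+w$ is
$\fh$-invariant.

Consider the map $T^0\to\CC[u]/(u^2)$ given by $X\mapsto X(q)$. It is the scalar product of
the $V$-component of $X$ with $p$. It vanishes on $S+w$ by \textbf{H3}. It vanishes on $w$ by
Eq.~\eqref{symbol}, because $Qq\in t\,\cC$. But $S(q)=u\ip ap=u$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Both examples are defined over $\RR$. We apply Theorem~\ref{obstruction} to the
complexification of their Taylor series.

\begin{proof}[Proof of part (2)]
Let $m=k+3$, with the Euclidean form. Let $\cF$ be generated by the $m(m+1)/2$ vector fields
\[
z_i\partial_{z_j}-z_j\partial_{z_i},\qquad
t\,\partial_{z_i}+z_iu\,(\partial_t+\partial_u).
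\]
The rotations preserve the span of the $e_a$. By Eq.~\eqref{eaeb}, $\cF$ is involutive and
$X(q)\in(t)$ for all $X\in\cF$.

Take $G=\mathrm{Spin}(m,\CC)$, $p=(1,\sqrt{-1},0,\dots,0)$ and $a=\bar p/2$. Condition
\textbf{H1} holds with $h$ the rotation in the first two coordinates. The stabilizer of $p$
is $\mathrm{Spin}(m-2,\CC)\ltimes\CC^{m-2}$, and its first factor is connected and fixes $a$.
The orbit is the cone $\{q=0\}$ with its vertex removed. This cone is a hypersurface, so it is
Cohen--Macaulay of dimension $m-1$. Its local cohomology at the vertex vanishes in degrees
below $m-1$. Hence $H^j(G/H,\cO)=0$ for $1\leq j\leq m-3$, which gives \textbf{H2}.

The algebra $\fh$ contains the maps $v\mapsto\ip cv\,p-\ip pv\,c$, for $c$ orthogonal to $p$
and $a$. This gives \textbf{H3}. So $\cF$ has height greater than $k$.
\end{proof}

\begin{proof}[Proof of part (1)]
Let $l=k+2$ and $m=2l$. Write $z=(s,v)$, with $q=\sum_is_iv_i$. Let $\cF$ be generated by
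\begin{gather*}
\sum_{i,j}M_{ij}(s_i\partial_{s_j}-v_j\partial_{v_i}),\qquad M\in\mathfrak{sl}_l,\\
e_i=t\,\partial_{v_i}+s_iu\,(\partial_t+\partial_u),\qquad
f_{ij}=u\,(s_i\partial_{v_j}-s_j\partial_{v_i}).
\end{gather*}
We have $[e_i,e_j]=f_{ij}$ and $[e_i,f_{jj'}]=s_if_{jj'}$, and the $f_{ij}$ commute. The
algebra $\mathfrak{sl}_l$ preserves the span of the $e_i$ and that of the $f_{ij}$. So $\cF$
is involutive. Again $X(q)\in(t)$ for all $X\in\cF$.

Take $G=\mathrm{SL}(l,\CC)$. Let $p$ be the first basis vector of the $s$-space and $a$ the
first basis vector of the $v$-space. Condition \textbf{H1} holds with $h$ diagonal. We have
$H=\mathrm{SL}(l-1,\CC)\ltimes\CC^{l-1}$, whose first factor fixes $a$, and
$G/H=\CC^l\setminus\{0\}$. Thus $H^j(G/H,\cO)=0$ for $1\leq j\leq l-2$, which gives
\textbf{H2}. The unipotent radical acts on the $v$-space by $v\mapsto v+v_1c$, for any $c$
with $c_1=0$. This gives \textbf{H3}. So $\cF$ has height greater than $k$.

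For the upper bound, let $\cA$ be the span of the generators over $\RR[s]$. It is a
Lie--Rinehart algebra over $\RR[s]$. As a module, it is the direct sum of a free module and
the span of the $f_{ij}$. The latter is the module of first syzygies of $s_1,\dots,s_l$, which
is resolved by the part $\Lambda^l\to\dots\to\Lambda^2$ of the Koszul complex. Hence $\cA$
has a resolution by $l-1$ free modules of finite rank.

By \cite[Theorem~2.1]{LL1}, every free resolution of a Lie--Rinehart algebra carries a Lie
$\infty$-algebroid structure for which the augmentation $\varpi$ preserves anchors and
brackets. We obtain a Lie $(l-1)$-algebroid over the $s$-space. Pull its bundles back to
$\RR^{2l+2}$, and extend $Q$ to the coordinates $f\in\{v_i,t,u\}$ by
$\ip{Qf}{e}=\varpi(e)f$. Then $Q^2f=0$, because $\varpi$ preserves brackets and
$\varpi\circ\ell=0$. This Lie $(k+1)$-algebroid induces $\cF$.
\end{proof}

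A Courant algebroid determines a Lie $2$-algebroid with the same anchor \cite{Ro}. The case
$k=2$ of part (2) therefore gives

\begin{corollary}
There is a quadratic singular foliation on $\RR^7$ that is not the anchor image of a Courant
algebroid on any neighborhood of the origin.
\end{corollary}

\section{Smooth foliations}

In this section we construct polynomial foliations with a fixed number of generators, whose
Lie $\infty$-algebroids have larger and larger rank. We then assemble them into one smooth
foliation. The coordinates on $\RR^8$ are $x_0,x_1,x_2,y_0,y_1,y_2,u,w$. We denote by $R$ the
ring of real formal power series in these variables, and by $\fm$ its maximal ideal.

\subsection{Foliations generated by a cocycle}

Fix $n\geq1$ and set
\[
a_0=x_0y_1-x_1y_0,\qquad a_1=x_1^{n+1},\qquad a_2=x_2y_1-x_1y_2 .
\]
The vector fields $N_i=x_i\partial_{x_0}+y_i\partial_{y_0}$, for $i=1,2$, commute. We have
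$N_2a_0=a_2$, and all other $N_ia_j$ vanish. Since $x_0y_1\equiv x_1y_0$ modulo $a_0$, there
are polynomials $g_0,g_1$ in $x,y$ such that
\[
N_1(x_0^{n+1}y_1^n)=(n+1)\,x_1x_0^ny_1^n=g_0a_0+g_1a_1 .
\]
In other words, $N_1\mapsto0$, $N_2\mapsto x_0^{n+1}y_1^n$ is a $1$-cocycle modulo the ideal
$(a_0,a_1,a_2)$. Let $\cF_n$ be generated by the ten vector fields
\begin{gather*}
X_1=N_1,\qquad X_2=N_2+x_0^{n+1}y_1^n\,\partial_u,\qquad Y=u\,\partial_w,\qquad
Z=y_1^n\,\partial_w,\\
U_j=a_j\,\partial_u,\qquad W_j=a_j\,\partial_w\qquad(j=0,1,2).
\end{gather*}
Up to skew-symmetry, their nonzero brackets are
\begin{equation}\label{table}
\begin{gathered}
{}[X_1,X_2]=g_0U_0+g_1U_1,\qquad [X_2,Y]=x_0^{n+1}Z,\\
[X_2,U_0]=U_2,\qquad [X_2,W_0]=W_2,\qquad [U_j,Y]=W_j .
\end{gathered}
\end{equation}
Thus $\cF_n$ is a singular foliation, and it vanishes at the origin.

\begin{theorem}\label{rank}
If the anchor image of a Lie--Rinehart algebra of type $(r,r')$ over $R$ is the module
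generated by $\cF_n$, then
\[
n<r'+\binom{r-1}{2}.
\]
\end{theorem}

The proof is given in Section~\ref{proofrank}.

\subsection{The Jacobiator}

Let $P$ be the free $R$-module on ten symbols named after the generators of $\cF_n$. We give
it the obvious anchor $\rho$ and the almost Lie structure defined by Eq.~\eqref{table}. Let
$K=\ker\rho$. For $e\in P$, let $\xi_1(e)$, $\xi_2(e)$ and $\epsilon(e)$ be the values at the
origin of the coefficients of $X_1$, $X_2$ and $Y$.

For $f\in R$, let $f^\circ\in\RR[[x]]$ be its restriction to $y=u=w=0$. Let $\fx$ be the
maximal ideal of $\RR[[x]]$, and put
\[
M=x_1\fx^n\big/\bigl(x_1\fx^{n+1}+x_1(x_1,x_2)^n\bigr).
\]
This is an $R$-module annihilated by $\fm$, with basis $x_0^{n-i-j}x_1^{1+i}x_2^j$ for
$i+j<n$. The commuting operators $c_i=x_i\partial_{x_0}$, for $i=1,2$, act on it. Set
\[
M_j=\RR[c_1,c_2]/(c_1,c_2)^j .
\]
The basis shows that $M\cong M_n$, the monomial $x_1x_0^n$ corresponding to $1$.

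\begin{lemma}\label{lambda}
The forms $\xi_1,\xi_2,\epsilon$ vanish on $K$ and on all brackets. Moreover, there is an
$R$-linear map $\lambda:K\to M_n$ such that
\begin{gather}
\lambda[e,\kappa]=\bigl(\xi_1(e)c_1+\xi_2(e)c_2\bigr)\lambda(\kappa),
\qquad e\in P,\ \kappa\in K,\label{equiv}\\
\lambda\circ\Jac=(n+1)\,\xi_1\wedge\xi_2\wedge\epsilon\otimes1 .\label{jac}
\end{gather}
\end{lemma}

\begin{proof}
The forms vanish on brackets by Eq.~\eqref{table}, since $\rho$ vanishes at the origin.

Let $\kappa\in K$. Consider the $\partial_{x_0}$- and $\partial_{y_0}$-components of
$\rho(\kappa)$. As $a_2\neq0$, they show that the coefficients of $X_1$ and $X_2$ in $\kappa$
are zero. Let $\gamma$ and $\zeta$ be the coefficients of $Y$ and $Z$. The
$\partial_w$-component gives
\begin{equation}\label{relation}
\gamma u+\zeta y_1^n=\nu_0a_0+\nu_1a_1+\nu_2a_2
\end{equation}
for some $\nu_j\in R$. Setting $y=w=0$, we see that $x_1^{n+1}$ divides $\gamma^\circ$. In
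particular $\epsilon(\kappa)=0$.

Now set $u=w=0$ and $y=\eta x$ in Eq.~\eqref{relation}, where $\eta$ is a new variable. Then
$a_0$ and $a_2$ vanish. After division by $x_1^n$, we obtain
\[
\eta^n\,\zeta(x,\eta x)=x_1\,\nu_1(x,\eta x)\qquad\text{in }\RR[\eta][[x]].
\]
The coefficient of $\eta^n$ in $\nu_1(x,\eta x)$ lies in $\fx^n$. Hence
$\zeta^\circ\in x_1\fx^n$. We define $\lambda(\kappa)$ to be the class of $\zeta^\circ$ in $M$.

Both sides of Eq.~\eqref{equiv} are $R$-linear in $e$, so we may take $e$ in the basis. The
coefficient of $Z$ in $[e,\kappa]$ is $\rho(e)\zeta$, plus $x_0^{n+1}\gamma$ when $e=X_2$. On
$y=u=w=0$, the field $X_i$ restricts to $c_i$, the coefficients of $U_1$ and $W_1$ are
multiples of $x_1^{n+1}$, and the other generators vanish. Multiples of $x_1^{n+1}$ are zero
in $M$, and $\gamma^\circ$ is such a multiple. This proves Eq.~\eqref{equiv}.

No bracket in Eq.~\eqref{table} has a component along $X_2$ or $Y$. So the Jacobiator of
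three distinct basis elements can have a component along $Z$ only if two of them are $X_2$
and $Y$. The coefficient of $Z$ in $\Jac(e,X_2,Y)$ is then $\rho(e)(x_0^{n+1})$. It equals
$(n+1)x_1x_0^n$ for $e=X_1$, and it vanishes for the seven other choices of $e$. This proves
Eq.~\eqref{jac}.
\end{proof}

\subsection{The rank estimate}\label{proofrank}

A character of a Lie algebra is a linear form that vanishes on brackets.

\begin{proposition}\label{efface}
Let $\fk$ be a real Lie algebra of dimension $r$, with linearly independent characters
$\xi_1,\xi_2,\epsilon$. Let $\fk$ act on $M_j$ by $\xi_1c_1+\xi_2c_2$. If the cocycle
$\omega=\xi_1\wedge\xi_2\wedge\epsilon\otimes1$ is exact in $C^3(\fk,M_j)$, then
$j<\binom{r-1}2$.
\end{proposition}

\begin{proof}
Let $\fk_0=\ker\xi_1\cap\ker\xi_2$. Write $H^i=H^i(\fk_0,\RR)$ and $h_i=\dim H^i$. Then
\[
h_1+h_2\leq(r-2)+\binom{r-2}2=\binom{r-1}2 .
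\]
Suppose that $\omega=\delta\beta$ and $j\geq h_1+h_2$. Choose $n_1,n_2\in\ker\epsilon$ dual
to $\xi_1,\xi_2$. The ideal $\fk_0$ acts trivially on $M_j$, so
$H^\bullet(\fk_0,M_j)=H^\bullet\otimes M_j$. The element $n_i$ acts on this space by
$L_i+c_i$, where $L_i$ is its action on $H^\bullet$.

Let $\beta_0$ and $\beta_i$ be the restrictions to $\fk_0$ of $\beta$ and of
$\beta(n_i,\cdot\,)$. The cochains $\omega$ and $\omega(n_i,\cdot\,,\cdot\,)$ vanish on
$\fk_0$. So $\beta_0$ is a cocycle, and Cartan's formula gives
\begin{equation}\label{cartan}
n_i\cdot\beta_0=\delta\beta_i .
\end{equation}
In particular $c_1[\beta_0]=-L_1[\beta_0]$. Let $\chi$ be the characteristic polynomial of
$-L_1$ on $H^2$. Then $\chi(c_1)[\beta_0]=0$. In $M_j$, the element $\chi(c_1)$ is a unit
times a power of $c_1$ of exponent at most $h_2$. Hence $c_1^{h_2}[\beta_0]=0$, and so
\[
[\beta_0]\in H^2\otimes(c_1,c_2)^{j-h_2}M_j .
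\]
Since $j-h_2\geq h_1$, the class $[\beta_0]$ vanishes when we pass to the quotient $M_{h_1}$.
We work with this quotient from now on. After subtracting a coboundary from $\beta$, we may
assume that $\beta_0=0$.

By Eq.~\eqref{cartan}, $\beta_1$ and $\beta_2$ now lie in $H^1\otimes M_{h_1}$. Evaluate
$\delta\beta=\omega$ on $(n_1,n_2,e)$, with $e\in\fk_0$. As $[n_1,n_2]\in\fk_0$, we find
\begin{equation}\label{last}
(L_1+c_1)\beta_2-(L_2+c_2)\beta_1=\epsilon|_{\fk_0}\otimes1 .
\end{equation}
The operators $L_1$ and $L_2$ commute on $H^1$, because $\fk_0$ acts trivially there. Let
$\pr$ be the canonical projection of $H^1$ onto their joint generalized kernel. Every
monomial of degree $h_1$ in $L_1,L_2$ vanishes on this kernel. Thus the map
\[
H^1\otimes M_{h_1}\to H^1,\qquad
\alpha\otimes f(c_1,c_2)\mapsto f(-L_1,-L_2)\pr\alpha
\]
is well defined. It annihilates the left side of Eq.~\eqref{last}. It sends the right side to
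$\epsilon|_{\fk_0}$, since $\epsilon$ is a character of $\fk$. This restriction is nonzero by
linear independence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
Let $\cA$ be the Lie--Rinehart algebra. Since $R$ is local, we can write $\cA=A/B$, where $A$
is free of rank at most $r$ and $B\subset\fm A$ has at most $r'$ generators. Lift the
brackets of the elements of a basis. This gives an almost Lie structure on $A$, for which $B$
is an ideal containing the values of the Jacobiator. The anchor vanishes at the origin, so
$\fk=A/\fm A$ is a Lie algebra.

Choose an $R$-linear map $\varphi:A\to P$ that commutes with the anchors. Then
$\varphi(B)\subset K$, and
\[
\theta(a,b)=\varphi[a,b]-[\varphi a,\varphi b]
\]
is an $R$-bilinear map with values in $K$. By Lemma~\ref{lambda}, the forms
$\xi_1,\xi_2,\epsilon$ pull back to characters of $\fk$, which we denote by the same letters.
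They are linearly independent, because $X_1$, $X_2$ and $Y$ lie in the image of the anchor
of $A$. In particular $r\geq3$, and there is nothing to prove if $n\leq r'$. Assume that
$n>r'$.

The subspace $M'=\lambda\varphi(B)$ of $M_n$ has dimension at most $r'$. For $a\in A$ and
$b\in B$, we have $\theta(a,b)\in\fm K$. So Eq.~\eqref{equiv} gives
\[
\bigl(\xi_1(a)c_1+\xi_2(a)c_2\bigr)\lambda\varphi(b)=\lambda\varphi[a,b]\in M'.
\]
Hence $M'$ is stable under $c_1$ and $c_2$. It is then annihilated by $(c_1,c_2)^{r'}$, so it
lies in the kernel of the projection $M_n\to M_{n-r'}$.

The definition of $\theta$ yields
\[
\varphi\Jac(a,b,c)=\Jac(\varphi a,\varphi b,\varphi c)
+\sum_{\mathrm{cyclic}}\bigl([\varphi a,\theta(b,c)]+\theta(a,[b,c])\bigr).
\]
Apply $\lambda$ and project to $M_{n-r'}$. The left side vanishes, since it comes from $B$.
The map $\lambda\theta$ descends to a $2$-cochain on $\fk$, and by Eq.~\eqref{equiv} the
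cyclic sum becomes its coboundary. By Eq.~\eqref{jac}, the cocycle
$\xi_1\wedge\xi_2\wedge\epsilon\otimes1$ is therefore exact in $C^3(\fk,M_{n-r'})$.
Proposition~\ref{efface} gives $n-r'<\binom{r-1}2$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

By Lemma~\ref{coker}, it is enough to prove the following stronger statement.

\begin{theorem}\label{fp}
There is a singular foliation $\cF$ on $\RR^8$, generated by ten smooth compactly supported
vector fields, with the following property. On no neighborhood of the origin is $\cF$ the
anchor image of a Lie--Rinehart algebra that is finitely presented as a module.
\end{theorem}

\begin{proof}
Choose pairwise disjoint closed balls $B_n$, with centers $p_n$, that converge to the origin
and do not contain it. Let $\chi_n$ be a smooth function supported in $B_n$ and equal to $1$
near $p_n$. Let $G_{n,1},\dots,G_{n,10}$ be the generators of $\cF_n$, translated to $p_n$,
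and write $[G_{n,i},G_{n,j}]=\sum_lC_{n,ij}^lG_{n,l}$. Then
\[
[\chi_nG_{n,i},\chi_nG_{n,j}]=\sum_l\widetilde C_{n,ij}^l\,\chi_nG_{n,l},
\]
where the functions
\[
\widetilde C_{n,ij}^l=\chi_nC_{n,ij}^l+G_{n,i}(\chi_n)\delta_j^l-G_{n,j}(\chi_n)\delta_i^l
\]
are supported in $B_n$. Choose $\varepsilon_n>0$ so small that all the
$\varepsilon_n\chi_nG_{n,i}$ and $\varepsilon_n\widetilde C_{n,ij}^l$ have $C^n$-norm at most
$2^{-n}$. The sums
\[
G_i=\sum_n\varepsilon_n\chi_nG_{n,i},\qquad
C_{ij}^l=\sum_n\varepsilon_n\widetilde C_{n,ij}^l
\]
are smooth. Since the balls are disjoint, $[G_i,G_j]=\sum_lC_{ij}^lG_l$. So the $G_i$ generate
a singular foliation $\cF$, and near $p_n$ it is a translate of $\cF_n$.

Suppose that $\cF$ is the anchor image of a Lie--Rinehart algebra of type $(r,r')$ on a
neighborhood of the origin. This neighborhood contains $p_n$ for all large $n$. Pass to
Taylor series at $p_n$, as in Section~\ref{trunc}. Theorem~\ref{rank} gives
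$n<r'+\binom{r-1}2$ for all large $n$, which is absurd.
\end{proof}

\subsection{Higher groupoids and Leibniz algebroids}

A Lie $\infty$-groupoid is a Kan simplicial manifold that is finite-dimensional in each
degree. It has a tangent Lie $\infty$-algebroid \cite{Se,LRWZ}, and we say that it induces
the foliation of that algebroid.

A Leibniz algebroid is a vector bundle with an anchor and a bracket that satisfies the two
identities of an almost Lie structure, together with
$[a,[b,c]]=[[a,b],c]+[b,[a,c]]$. The bracket need not be skew-symmetric. Every foliation with
a finite resolution by vector bundles is the anchor image of a Leibniz algebroid \cite{LLS}.

\begin{corollary}
Near the origin, the foliation of Theorem~\ref{fp} is induced neither by a Lie
$\infty$-groupoid nor by a Leibniz algebroid whose bracket is a bidifferential operator.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{A}. For the second, work in a trivializing
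chart, and let $I$ be the module generated by the sections $[a,b]+[b,a]$. It lies in the kernel
of the anchor. It is stable under each $[c,\cdot\,]$, hence also under each $[\,\cdot\,,c]$.
So the quotient by $I$ is a Lie--Rinehart algebra with the same anchor image.

The module $I$ is generated by the finitely many coefficients of the bidifferential operator
$[a,b]+[b,a]$. Indeed, one sees that these coefficients lie in $I$ by evaluating the operator
on monomial multiples of a frame, by induction on the degree. The quotient is therefore
finitely presented, which contradicts Theorem~\ref{fp}.
\end{proof}

\begin{remark}
Our results concern foliations as modules of vector fields. They do not decide whether the
underlying partition into leaves always comes from a Lie $\infty$-algebroid. Nor do they
locate the largest height in dimension $d$ within the interval from $d-4$ to $d+1$.
\end{remark}

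\end{document}
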